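\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem*{question*}{Question}
\newtheorem*{conj*}{Conjecture}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
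\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NTPT}{\operatorname{NTP}_{2}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\eq}{\mathrm{eq}}

\begin{document}

\title{The structure of strong and strongly dependent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a division ring with a strong theory has finite dimension over its
centre. More generally, a strong ring is, modulo its Jacobson radical, a finite
product of central simple algebras. We also prove Johnson's generalized
henselianity conjecture for strongly dependent rings: a strongly dependent
commutative ring is a finite product of henselian local rings.
\end{abstract}

\maketitle

\section{Introduction}

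In this paper we prove a Wedderburn theorem and a Hensel theorem for rings whose
theory has no infinite pattern. No rank is assumed to be finite, and the
characteristic is arbitrary.

\medskip

Rings are associative and unital, and they may carry any additional structure.
``Definable'' means definable with parameters. For dp-rank we follow the
conventions of Kaplan and Simon \cite{KS}.

\begin{defn}
Let $T$ be a complete theory, and let $x$ range over finite tuples of variables.
\begin{itemize}
\item $T$ is \emph{strongly dependent} if each type $\{x=x\}$ has dp-rank
$<\aleph_0$. That is, given a finite tuple $a$ and infinitely many mutually
indiscernible sequences, one of the sequences is indiscernible over $a$.
\item An \emph{inp-pattern of depth $\omega$} consists of formulas
$\varphi_n(x,y_n)$, numbers $k_n$ and tuples $b_{n,i}$, for $n,i<\omega$, such
that each row $\{\varphi_n(x,b_{n,i})\mid i<\omega\}$ is $k_n$-inconsistent and
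each path $\{\varphi_n(x,b_{n,\eta(n)})\mid n<\omega\}$, for
$\eta:\omega\to\omega$, is consistent.
\item $T$ is \emph{strong} if it has no inp-pattern of depth $\omega$.
\end{itemize}
A structure is called strong, or strongly dependent, if its theory is.
\end{defn}

Strong dependence was introduced by Shelah \cite{Sh863} as an analogue of
superstability for dependent theories. Strong theories were introduced by Adler
\cite{Adler}, who showed that a theory is strongly dependent exactly when it is
strong and dependent. Strong theories are $\NTPT$. They include all supersimple
theories and all theories of finite burden, i.e.\ those with a finite bound on
the depth of inp-patterns in one variable. Both properties are preserved by
interpretations.

\begin{rem}
Strong dependence is weaker than finiteness of the dp-rank. There may be $n$
sequences as above for every finite $n$, and then the dp-rank is denoted by
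$(\aleph_0)_-$ in \cite{KS}. This happens for differentially closed fields of
characteristic $0$. It also happens for pure rings, such as $\mathbb{C}\oplus V$
where $V$ is an infinite dimensional vector space and $V\cdot V=0$.
\end{rem}

We are concerned with two problems.

\begin{question*}
Which model theoretic assumptions force a division ring to have finite dimension
over its centre?
\end{question*}

Superstable division rings are commutative by Cherlin \cite{Cherlin}, and so are
supersimple ones by Pillay, Scanlon and Wagner \cite{PSW}. Hempel and Palac\'in
\cite{HP} obtained finite dimension for superrosy division rings and for division
rings of finite burden. Milliet \cite{Milliet} obtained it for $\NTPT$ division
rings of positive characteristic.

\begin{conj*}
(W. Johnson \cite[Conjecture 1.2]{JDom}) Every dependent commutative ring is a
finite product of henselian local rings.
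\end{conj*}

For valuation rings this is the henselianity conjecture. Johnson proved his
conjecture in positive characteristic \cite{JFp,JDom} and in finite dp-rank
\cite{JDom}. The second proof rests on his classification of fields of finite
dp-rank \cite{J6}. It also uses the dp-rank to bound the number of generators of
finitely generated ideals, and no such bound exists in a strongly dependent ring.
Beyond finite rank, Johnson and Ye \cite{JY} have recently shown that infinite
fields which are stable and strongly dependent are algebraically closed.

Write $\Jac(R)$ for the Jacobson radical of $R$. Our results are:

\begin{mainthm}\label{A}
A strong division ring has finite dimension over its centre. More generally, if
$R$ is a strong ring, then $R/\Jac(R)$ is a finite product of simple rings, each
of finite dimension over its centre.
\end{mainthm}

\begin{mainthm}\label{B}
A strongly dependent commutative ring is a finite product of henselian local
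rings. In particular, a strongly dependent integral domain is local and
henselian.
\end{mainthm}

A finite dimensional algebra is interpretable in its base field. So Main Theorem
\ref{A} is a characterization: a pure division ring is strong, or strongly
dependent, if and only if it has finite dimension over its centre and the centre,
as a pure field, has the same property. The two theorems combine as follows.

\begin{cor}
Let $R$ be a strongly dependent ring, not necessarily commutative. Then
$R/\Jac(R)$ is a finite product of central simple algebras, and its idempotents
lift to $R$. In particular, $R$ is semiperfect.
\end{cor}

\begin{proof}
Only the lifting needs an argument. Suppose $x^2-x\in\Jac(R)$. The double
centralizer $S$ of $x$ is a definable commutative ring containing $x$, so it is a
finite product of local rings. Let $e\in S$ be $1$ in the factors where $x$ is a
unit, and $0$ in the others, where $1-x$ is a unit. Then $e$ is idempotent and
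$x-e\in(x^2-x)S\subseteq\Jac(R)$.
\end{proof}

Both proofs use the same substitute for a rank. In a strong theory, an infinite
definable set has $n$-tuples which are not algebraic over any $n-1$ of its
elements. Counting with such tuples shows that certain additive subgroups contain
a rescaled copy of every finite set. In a division ring of infinite dimension,
this lets us solve too many equations. In a dependent field, it produces a
definable subring on which we can extract roots.

We do not settle either problem for all dependent rings. For division rings, the
case left over is:

\begin{question}
Is there a dependent division ring of characteristic $0$ which has infinite
dimension over its centre?
\end{question}

Section \ref{sec:A} develops the counting method and proves Main Theorem \ref{A}.
Section \ref{sec:B} proves Main Theorem \ref{B}, using no classification of
fields. We work in a monster model $\C$ of $T$, and parameter sets are small.

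\section{On incompressible tuples and a proof of Main Theorem \ref{A}}\label{sec:A}

In this section $T$ is strong.

\subsection{On incompressible tuples}

The first lemma says that one cannot go on splitting off infinite factors. It
abstracts the argument which shows that strong fields are perfect
\cite{Sh863,CKS}.

\begin{lem}\label{lem:peel}
There do not exist, for all $n<\omega$, nonempty definable sets $X_n,Y_n$ in
$\C^{\eq}$, infinite sets $S_n\subseteq Y_n$, numbers $\ell_n$ and formulas
$\theta_n(x;y,x';z)$, with $x\in X_n$, $y\in Y_n$ and $x'\in X_{n+1}$, such that:
\begin{enumerate}
\item for all $x$ and $z$, at most $\ell_n$ pairs $(y,x')$ satisfy $\theta_n$;
\item for each finite $P\subseteq S_n\times X_{n+1}$ there is $c$ such that every
$(y,x')\in P$ satisfies $\exists x\,\theta_n(x;y,x';c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose they exist. Let $\varphi_n(x_0;y_n,z_0,\ldots,z_n)$ be
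\[
\exists x_1\ldots x_{n+1}\,\exists y_0\ldots y_{n-1}\,
\bigwedge_{i\leq n}\theta_i(x_i;y_i,x_{i+1};z_i).
\]
For fixed $x_0$ and $z_0,\ldots,z_n$, it has at most $L_n=\ell_0\cdots\ell_n$
solutions $y_n$.

Given $N$, choose $S'_n\subseteq S_n$ of size $N$ and a singleton
$P_N\subseteq X_N$. For $n=N-1,\ldots,0$, use (2) to find $c_n$ and a finite
$P_n\subseteq X_n$ such that each $(y,x')\in S'_n\times P_{n+1}$ satisfies
$\theta_n(x;y,x';c_n)$ for some $x\in P_n$. The formulas
$\varphi_n(x_0;y,c_0,\ldots,c_n)$, for $n<N$ and $y\in S'_n$, form an $N\times N$
array. Its $n$th row is $(L_n+1)$-inconsistent, and each path is realized in
$P_0$. Compactness gives an inp-pattern of depth $\omega$.
\end{proof}

\begin{cor}\label{cor:dcc}
There is no chain $E_0\supsetneq E_1\supsetneq\cdots$ of infinite definable
division rings, each a subring of the preceding one.
\end{cor}

\begin{proof}
Pick $t_n\in E_n\setminus E_{n+1}$. Apply Lemma \ref{lem:peel} with $X_n=E_n$,
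$Y_n=S_n=E_{n+1}$, $\ell_n=1$ and the formula $x=y+x't_n$.
\end{proof}

For the rest of this subsection, $D$ is an infinite definable division ring, and
$A$ denotes a set over which $D$ is defined.

\begin{defn}
The \emph{complexity} $\cx(a/A)$ of $a\in D^n$ is the least $m$ such that
$a\in\acl(Ab)$ for some $b\in D^m$. We call $a$ \emph{incompressible over $A$} if
$\cx(a/A)=n$.
\end{defn}

\begin{rem}\label{rem:cx}
We have $\cx(ab/A)\leq\cx(a/A)+\cx(b/A)$, and $\cx(a/A)\leq\cx(b/A)$ whenever
$a\in\acl(Ab)$. For finite $F\subseteq D$ we have
$\cx(a/A)\leq\cx(a/AF)+|F|$.

Also, $\cx(a/A)\leq m$ holds if and only if $a$ satisfies some formula
$\exists y\in D^m\,\theta(x,y)$, where $\theta$ is over $A$ and the sets
$\theta(\C,y)$ have bounded finite size. So the condition $\cx(x/A)>m$ is a
partial type over $A$.
\end{rem}

\begin{prop}\label{prop:incomp}
For every $A$ and $m$, some $a\in D^m$ is incompressible over $A$.
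\end{prop}

\begin{proof}
Suppose not. By compactness, a single formula $\theta(x;y,x')$ over $A$ relates
every $(y,x')\in D\times D^{m-1}$ to some $x\in D^{m-1}$, and relates each $x$ to
boundedly many pairs. This contradicts Lemma \ref{lem:peel}, with $X_n=D^{m-1}$
and $Y_n=S_n=D$.
\end{proof}

\begin{defn}
A subgroup $G$ of $(D,+)$ is \emph{absorbing} if for every finite $F\subseteq D$
there is $e\in D^\times$ with $Fe\subseteq G$.
\end{defn}

\begin{claim}\label{cla:crit}
Let $G\leq(D,+)$ be $A$-definable. Suppose that for arbitrarily large $n$ there
is $g\in G^n$ with $\cx(g/A)\geq n-o(n)$. Then $G$ is absorbing.
\end{claim}

\begin{proof}
Suppose that $F=\{f_1,\ldots,f_m\}$ satisfies $Fe\not\subseteq G$ for all
$e\neq0$. We may assume $f_1=1$. The additive map
\[
G^m\to D^{m-1},\qquad(g_1,\ldots,g_m)\mapsto(g_i-f_ig_1)_{2\leq i\leq m},
\]
is injective, since an element of its kernel satisfies $Fg_1\subseteq G$. So
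every tuple in $G^m$ has complexity less than $m$ over $AF$. Cutting $g\in G^n$
into blocks of length $m$, we get $\cx(g/A)\leq n-\lfloor n/m\rfloor+m$. This
contradicts the assumption.
\end{proof}

Now let $E\subseteq D$ be an infinite definable division subring such that $D$
has infinite dimension as a left $E$-vector space. A \emph{line} is a set $u+Ev$
with $v\neq0$. The next lemma says that collapsing lines costs almost no
complexity.

\begin{lem}\label{lem:image}
Let $G,H\leq(D,+)$ be definable, with $G$ absorbing. Suppose that there is a
definable map $f:G\setminus\{0\}\to H$ each of whose fibres is contained in a
line. Then $H$ is absorbing.
\end{lem}

\begin{proof}
Let everything be defined over $A$, and fix $k$. Take an incompressible tuple
$a=(a_{ij})_{i,j<k}$ over $A$. Its entries are nonzero. Choose $e\neq0$ such that
$b_{ij}=a_{ij}e\in G$ for all $i,j$. Let $b_{ij}+Ev_{ij}$ be a line containing the
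fibre through $b_{ij}$.

Choose $d_0,\ldots,d_{k-1}\in D$ so that, for each $i$, the elements $v_{ij}d_j$
($j<k$) are left linearly independent over $E$. This can be done one $d_j$ at a
time. Indeed, $d_j$ has to avoid the $k$ additive subgroups
$v_{ij}^{-1}\sum_{l<j}Ev_{il}d_l$. They have infinite index, so by Neumann's
lemma they do not cover $D$.

Put $s_i=\sum_jb_{ij}d_j$. Suppose that $b'_j\in G\setminus\{0\}$ satisfy
$f(b'_j)=f(b_{ij})$ for all $j$, and $\sum_jb'_jd_j=s_i$. Then
$b'_j-b_{ij}\in Ev_{ij}$, and independence gives $b'_j=b_{ij}$. So $a$ is
definable over $A$ from the elements $f(b_{ij})$ together with the $2k+1$
elements $s_i$, $d_j$, $e$. Hence the tuple $(f(b_{ij}))_{i,j<k}$ from $H$ has
complexity at least $k^2-2k-1$ over $A$. Apply Claim \ref{cla:crit}.
\end{proof}

\begin{prop}\label{prop:kernel}
Suppose that $E$ is the kernel of a definable additive map $\tau:D\to D$. Let
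$G\leq(D,+)$ be definable and absorbing. Then for every $u\in D$, the image of
$Eu$ in $D/G$ is finite.
\end{prop}

\begin{proof}
Suppose that the image $S$ of $Eu$ is infinite. The additive map
$\tau'(x)=\tau(xu^{-1})$ has kernel $Eu$, so its fibres are lines. By Lemma
\ref{lem:image}, $\tau'(G)$ is absorbing. Let $\theta(x;y,x';z)$ be the formula
\[
z\neq0\ \wedge\ y=x+G\ \wedge\ \tau'(x)=x'z,
\]
with $x,x',z\in D$ and $y\in D/G$. Here $x$ and $z$ determine $(y,x')$.

Let $P\subseteq S\times D$ be finite. Choose $e\neq0$ such that $x'e\in\tau'(G)$
for all $(y,x')\in P$. For such a pair, write $y=w+G$ with $w\in Eu$, and
$x'e=\tau'(g)$ with $g\in G$. Then $\theta(w+g;y,x';e)$ holds. This contradicts
Lemma \ref{lem:peel}, with $X_n=D$, $Y_n=D/G$ and $S_n=S$.
\end{proof}

\subsection{Proof of Main Theorem \ref{A}}

Write $C(b)$ for the centralizer of $b$. We need two classical results.

\begin{fact}\label{fac:div}
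Let $D$ be a division ring with centre $Z$.
\begin{enumerate}
\item \cite{Jacobson} If the elements of $D$ are algebraic over $Z$ of bounded
degree, then $D$ has finite dimension over $Z$.
\item \cite[Theorem 15.4]{Lam} If $b\in D$ is transcendental over $Z$, then $D$
has infinite dimension over $C(b)$, on either side.
\end{enumerate}
\end{fact}

We apply Proposition \ref{prop:kernel} twice, first to a division ring and then
to a field.

\begin{claim}\label{cla:weyl}
Let $D$ be a definable division ring, and let $b\in D$ be transcendental over the
centre. Then $ba-ab=1$ for some $a\in D$.
\end{claim}

\begin{proof}
The ring $E=C(b)$ is infinite, and $D$ has infinite dimension over it by Fact
\ref{fac:div}(2). The map $\tau(x)=bx-xb$ is left $E$-linear with kernel $E$. Its
image $G$ is absorbing by Lemma \ref{lem:image}, and is a left $E$-subspace. If
$1\notin G$, then $E$ embeds in $D/G$, contrary to Proposition \ref{prop:kernel}.
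\end{proof}

\begin{claim}\label{cla:exp}
Let $K$ be a definable field of characteristic $0$ with a nonzero definable
derivation $\delta$. Then $\delta u=u$ for some $u\in K^\times$.
\end{claim}

\begin{proof}
The field of constants $E=\ker\delta$ is infinite, proper and relatively
algebraically closed in $K$. So $K$ has infinite dimension over $E$. The map
$u\mapsto\delta u/u$ is a homomorphism from $K^\times$ to $(K,+)$, and its fibre
through $u$ is contained in $Eu$. By Lemma \ref{lem:image}, its image $H$ is an
absorbing subgroup of $K$. By Proposition \ref{prop:kernel} with $\tau=\delta$,
the image of $E$ in $K/H$ is finite. It is also divisible, so it is trivial. Thus
$1\in H$.
\end{proof}

\begin{thm}\label{thm:div}
Every definable division ring $D$ has finite dimension over its centre.
\end{thm}

\begin{proof}
Suppose not. Call an element transcendental if it is transcendental over the
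centre. By Fact \ref{fac:div}(1) and saturation, transcendental elements exist.

Let $b$ be transcendental, and let $\delta$ be the derivation $x\mapsto bx-xb$.
By Claim \ref{cla:weyl}, $\delta a=1$ for some $a$. If $ax=xa$, then applying
$\delta$ gives $a(\delta x)=(\delta x)a$. So $\delta$ preserves $C(a)$, and hence
it preserves the centre $K$ of $C(a)$. This is a definable field containing $a$,
so $\delta$ is nonzero on it.

If the characteristic is $p>0$, then $a\notin K^p$, and the chain
$K\supsetneq K^p\supsetneq K^{p^2}\supsetneq\cdots$ contradicts Corollary
\ref{cor:dcc}. So the characteristic is $0$. By Claim \ref{cla:exp} there is
$u\neq0$ with $bu-ub=u$, that is, $u^{-1}bu=b+1$.

Writing $\sim$ for conjugacy, we have shown that $y\sim y+1$ for every
transcendental $y$. Applying this to $y^{-1}-1$ and taking inverses gives
$y\sim(y^{-1}-1)^{-1}$. Therefore, for transcendental $b$,
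\[
b\ \sim\ b+1\ \sim\ \bigl((b+1)^{-1}-1\bigr)^{-1}=-1-b^{-1}\ \sim\ -b^{-1}.
\]
An element which conjugates $b$ to $-b^{-1}$ commutes with $b-b^{-1}$, but not
with $b$. So $C(b)\subsetneq C(b-b^{-1})$. As $b-b^{-1}$ is again transcendental,
there are arbitrarily long chains of centralizers of single elements. By
compactness there is an infinite descending one. Its members contain $\Q$, so
this contradicts Corollary \ref{cor:dcc}.
\end{proof}

The idea of solving $bx-xb=1$ and conjugating $b$ to its translates goes back to
the arguments in positive characteristic, see \cite{HP,Milliet}. To pass to
arbitrary rings, we adapt an argument of Camps and Dicks \cite{CD}. This step
uses only $\NTPT$.

\begin{prop}\label{prop:semilocal}
If $R$ is a definable ring, then $R/\Jac(R)$ is semisimple Artinian.
\end{prop}

\begin{proof}
First, if $c\in1+aR$, then
\begin{equation}\label{eq:cd}
aR+cR=R\quad\text{and}\quad aR\cap cR=caR,\qquad\text{so}\quad[R:cR]=[aR:caR].
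\end{equation}
Indeed, write $c=1-ab$. Then $ca=a(1-ba)\in aR$. If $ay=cw$, then $w=a(y+bw)$,
so $cw\in caR$.

We claim that there is no infinite sequence with $a_{n+1}=c_na_n$, where
$c_n\in1+a_nR$ and $c_nR\neq R$. Suppose there is. By \eqref{eq:cd}, the right
ideals $a_nR$ strictly decrease. Fix $N$, and put
$d_i=c_{(i+1)N-1}\cdots c_{iN}$. Then $d_i\in1+a_{iN}R$ and
$d_ia_{iN}=a_{(i+1)N}$. By \eqref{eq:cd}, $d_iR$ has index at least $2^N$. Since
$a_{iN}R\subseteq d_jR$ for $j<i$, we also have $d_iR+\bigcap_{j<i}d_jR=R$. By
induction, any choice of one coset of each of $d_0R,\ldots,d_{N-1}R$ has nonempty
intersection. As $N$ is arbitrary, the formula $x-y\in zR$ gives an inp-pattern
of depth $\omega$. This proves the claim.

Let $I\supseteq\Jac(R)$ be a right ideal, and put $a_0=1$. Given $a_n\in1+I$,
suppose that $a_nR\cap I$ contains an $x$ with $(1-x)R\neq R$. Then put
$a_{n+1}=(1-x)a_n$, which again lies in $1+I$. By the claim, this process stops
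at some $a\in1+I$. Now $1-x$ is right invertible for every $x$ in the right ideal
$aR\cap I$, so $aR\cap I\subseteq\Jac(R)$. Also $aR+I=R$. Thus every right ideal
of $R/\Jac(R)$ is a direct summand.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{A}]
The Jacobson radical is defined by the same formula in all rings. Being a product
of a given number of central simple algebras of given dimensions is an elementary
property. So we may assume that $R$ is the monster model. By Proposition
\ref{prop:semilocal} and the Wedderburn--Artin theorem, $\bar R=R/\Jac(R)$ is a
finite product of matrix rings over division rings. Each of these division rings
has the form $e\bar Re$ for an idempotent $e$, so it is interpretable. Apply
Theorem \ref{thm:div} in $T^{\eq}$.
\end{proof}

\section{Proof of Main Theorem \ref{B}}\label{sec:B}

In this section $T$ is strongly dependent, and all rings are commutative.

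\subsection{Preliminaries on dependent theories and rings}

The Shelah expansion $M^{\Sh}$ of a structure $M$ is its expansion by all
externally definable sets.

\begin{fact}\label{fac:nip}
\leavevmode
\begin{enumerate}
\item \cite[Chapter 2]{Guide} An indiscernible sequence
$\langle a_i\mid i<\omega\rangle$ has a limit type $\lim a_i$ over $\C$: every
formula over $\C$ has an eventually constant truth value on it.
\item (Baldwin--Saxl, see \cite[Chapter 2]{Guide}) For a uniformly definable
family of subgroups there is $n$ such that every intersection of finitely many
members is the intersection of at most $n$ of those members.
\item (Shelah, see \cite[Corollary 3.24]{Guide} and \cite[Observation 3.8]{OU})
If $M$ is strongly dependent, then so is $M^{\Sh}$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fac:primes}
Let $R$ be a dependent ring.
\begin{enumerate}
\item \cite[Proposition 2.1, Remark 2.2]{dEH} There is a finite bound on the size
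of antichains of prime ideals of $R$.
\item \cite[Fact 4.1]{dEHJ} Every prime ideal of $R$ is externally definable.
\end{enumerate}
\end{fact}

In particular, a strongly dependent ring remains strongly dependent when prime
ideals are named.

\begin{rem}\label{rem:product}
Suppose that a ring $S$ has finitely many minimal primes, and that each prime
lies in exactly one maximal ideal. Then $S$ is the product of its finitely many
localizations at maximal ideals. Indeed, the primes contained in a maximal ideal
$\n$ are those which contain some minimal prime $\p\subseteq\n$. They therefore
form a closed set, and these finitely many closed sets partition $\Spec S$.
\end{rem}

\subsection{From multiplicative groups to subrings}

Let $K$ be an infinite field, definable over $A$. In this subsection we pass from
a large multiplicative subgroup of $K$ to an additive one, and then to a subring.
These objects play the role that infinitesimals play in Johnson's work in finite
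dp-rank \cite{J2}, where additive and multiplicative infinitesimals are also
compared.

\begin{defn}
A sequence $\langle a_i\mid i<\omega\rangle$ in $K$ is \emph{wide} over $A$ if it
is $A$-indiscernible and $\cx(a_{<n}/A)\geq n-1$ for all $n$. For a global type
$p$ in $K$, let $\Stab(p)$ be the group $\{g\in K\mid p+g=p\}$.
\end{defn}

The following lemma is the key step. We deform a wide sequence so that it becomes
an interleaving of several of its own translates.

\begin{lem}\label{lem:stab}
If $\langle a_i\mid i<\omega\rangle$ is wide over $A$, then $\Stab(\lim a_i)$ is
absorbing.
\end{lem}

\begin{proof}
Let $p=\lim a_i$, and let $F\subseteq K$ be finite with $0,1\in F$. If $a_{<n}$
contains $k$ disjoint subtuples which are not incompressible over $AF$, then
$\cx(a_{<n}/A)\leq n-k+|F|$. So $k\leq|F|+1$. After removing an initial segment,
we may therefore assume that every finite subtuple of the sequence is
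incompressible over $AF$.

Let $\langle\lambda_i\mid i<\omega\rangle$ be a sequence in $F$ which takes each
value infinitely often, with $\lambda_0=1$. Put $d_i=a_i-\lambda_ia_0$, and fix
$n\geq1$. If $a_0$ were algebraic over $B=AFd_1\ldots d_{n-1}$, then we would
have $\cx(a_{<n}/AF)<n$. So there is $e\neq0$ with $a_0+e\equiv_Ba_0$. Since
$a_i=d_i+\lambda_ia_0$, it follows that
\[
\langle a_i+\lambda_ie\mid i<n\rangle\equiv_A\langle a_i\mid i<n\rangle.
\]
By compactness, one $e\neq0$ works for all $n$. Then
$\langle a_i+\lambda_ie\mid i<\omega\rangle$ is indiscernible, so it has a limit
type $p'$. For $\lambda\in F$, the subsequence on which $\lambda_i=\lambda$ shows
that $p'=p+\lambda e$. Taking $\lambda=0$ gives $p'=p$. Hence
$Fe\subseteq\Stab(p)$.
\end{proof}

\begin{prop}\label{prop:mult}
Let $H\leq K^\times$ be a definable subgroup which contains a wide sequence. Then
there is an absorbing subgroup $G\leq(K,+)$, definable in $\C^{\Sh}$, such that:
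\begin{enumerate}
\item every element of $G$ is a product of two elements of $H-H$;
\item if $g\in G$, $g\neq-1$ and $g/(1+g)\in G$, then $1+g\in H$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\langle b_i\mid i<\omega\rangle$ be a wide sequence in $H$. The sequence of
inverses is wide as well. The set
\[
P=\{u\in K\mid b_i^{-1}+u\in H\text{ for all large }i\}
\]
is externally definable, using a realization of $\lim b_i^{-1}$. So the group
$G_0=\{g\in K\mid P+g=P\}$ is definable in $\C^{\Sh}$. It contains
$\Stab(\lim b_i^{-1})$, so it is absorbing. Since $0\in P$, we have
$G_0\subseteq P\subseteq H-H$. Multiplying by $b_i\in H$, we see that
\begin{equation}\label{eq:ev}
h\in G_0\quad\Longrightarrow\quad1+b_ih\in H\text{ for all large }i.
\end{equation}

By Lemma \ref{lem:stab} there is a nonzero $d\in\Stab(\lim b_i)$. Then
$b_i+d\in H$ for large $i$, so $d\in H-H$. The group $G=dG_0$ is absorbing and
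satisfies (1).

For (2), write $g=dh$. Both $h$ and $h'=h/(1+g)$ lie in $G_0$. By \eqref{eq:ev}
and the choice of $d$, both $1+(b_i+d)h$ and $1+b_ih'$ lie in $H$ for large $i$.
Since
\[
1+(b_i+d)h=(1+g)(1+b_ih'),
\]
we get $1+g\in H$.
\end{proof}

\begin{prop}\label{prop:ring}
Let $G\leq(K,+)$ be definable and absorbing. Then there is a definable subring
$R\subseteq K$ with fraction field $K$ such that $jR\subseteq G$ for some
$j\in K^\times$.
\end{prop}

\begin{proof}
We may assume that $G$ is $A$-definable. For $X\subseteq K$, let $X^\perp$ be the
additive group $\{y\in K\mid yX\subseteq G\}$. By Fact \ref{fac:nip}(2) there is
$n$ such that, for each finite $F$, we have $F^\perp=F_0^\perp$ for some $F_0$ of
size at most $n$. In particular $F\subseteq F_0^{\perp\perp}$. By compactness,
every countable subset of $K$ is contained in $F_0^{\perp\perp}$ for some finite
$F_0$.

Using Proposition \ref{prop:incomp}, choose a finite $F_0$ such that
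$B=F_0^{\perp\perp}$ contains tuples of every length which are incompressible
over $A$. We may assume $1\in F_0$. Over $AF_0$, the complexity of these tuples
drops by at most $|F_0|$. So $B$ is absorbing by Claim \ref{cla:crit}.

Let $J=F_0^\perp$. Then $J\subseteq G$, and $J\neq0$ because $G$ is absorbing.
The set $R=\{x\in K\mid xJ\subseteq J\}$ is a definable subring, and
$jR\subseteq G$ for every $j\in J$.

Given $x\in K$, choose $e\neq0$ with $eF_0\cup exF_0\subseteq B$. As $B=J^\perp$,
for $y\in J$ we have $eyF_0\subseteq G$ and $exyF_0\subseteq G$. This says that
$ey,exy\in J$. So $e,ex\in R$, and $x$ lies in the fraction field of $R$.
\end{proof}

\subsection{The small primes of a definable subring}

Let $K$ be a definable field, and let $R\subsetneq K$ be a definable subring with
fraction field $K$. By saturation,
\begin{equation}\label{eq:sat}
\bigcap_{k<\omega}b^kR\neq0\quad\text{for every nonzero }b\in R.
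\end{equation}
It follows that if $R\subseteq S\subsetneq K$ is a ring and $0\neq b\in R$, then
$S[1/b]\neq K$. Indeed, a nonzero $c\in\bigcap_kb^kR$ satisfies
$cS[1/b]\subseteq S$. In particular, $S$ has a nonzero prime which does not
contain $b$.

\begin{defn}
For primes $\p\subseteq\q$ of $R$, write $\p\lhd\q$ if there are $a,b\in R$ and a
non-maximal prime $\n$ such that, for all $x,y\in R$,
\[
xa+yb\in\p\quad\Longrightarrow\quad x\in\q\text{ and }y\in\n.
\]
\end{defn}

Thus $\p\lhd\q$ implies that an ideal of $R/\p$ maps onto $R/\q\times R/\n$, where
the factor $R/\n$ is infinite.

\begin{rem}\label{rem:lhd}
Let $\p\subseteq\q$ be primes. Each of the following implies $\p\lhd\q$.
\begin{enumerate}
\item $\p\lhd\q'$ for some prime $\q'\subseteq\q$. Use the same witnesses.
\item Some non-maximal prime $\n\supseteq\p$ is incomparable with $\q$. Take
$a\in\n\setminus\q$ and $b\in\q\setminus\n$.
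\item $\q$ is not maximal and $R_\q/\p R_\q$ is not a valuation ring. Take
$\n=\q$, and take $a,b\in R$ neither of which divides the other in
$R_\q/\p R_\q$.
\end{enumerate}
\end{rem}

\begin{claim}\label{cla:chains}
There is a finite bound on the length of chains
$\p_0\lhd\p_1\lhd\cdots\lhd\p_N$.
\end{claim}

\begin{proof}
Let $\varphi_n(x_0;y_n,a_0,b_0,\ldots,a_n,b_n)$ be the formula
\[
\exists x_1\ldots x_{n+1}\in R\ \exists y_0\ldots y_{n-1}\in R\
\bigwedge_{i\leq n}x_i=x_{i+1}a_i+y_ib_i.
\]
Given a chain of length $N$, let $a_i,b_i,\n_i$ witness $\p_i\lhd\p_{i+1}$.
Consider two solutions in $R$ of the displayed equations with the same $x_0$. By
induction on $i$, their values of $x_i$ agree modulo $\p_i$ and their values of
$y_i$ agree modulo $\n_i$.

For each $n<N$, let $y_n$ range over $N$ elements of $R$ which are distinct
modulo $\n_n$. We obtain an $N\times N$ array whose rows are $2$-inconsistent.
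Every path is consistent: put $x_N=0$ and compute $x_{N-1},\ldots,x_0$ from the
equations. The formulas $\varphi_n$ do not depend on the chain. So if $N$ were
unbounded, compactness would give an inp-pattern of depth $\omega$.
\end{proof}

\begin{claim}\label{cla:t}
There is a non-zero $t\in\Jac(R)$ such that there are no primes $0\neq\p\lhd\q$
with $t\notin\q$.
\end{claim}

\begin{proof}
The domain $R$ has finitely many maximal ideals and is not a field, so there is a
nonzero $t_0\in\Jac(R)$. Suppose that the claim fails. Inductively choose primes
$0\neq\p_i\lhd\q_i$ with $t_i\notin\q_i$, and a nonzero $t_{i+1}\in t_i\p_i$. No
$\q_i$ is maximal. For $i<j$ we have $t_j\in\p_i\setminus\q_j$, so $\p_i$ is
contained neither in $\q_j$ nor in $\p_j$. By Fact \ref{fac:primes}(1) and
Ramsey's theorem, we may pass to a subsequence in which $\p_j\subseteq\p_i$
whenever $i<j$.

Let $i<j$. If $\q_j\subseteq\p_i$, then $\p_j\lhd\p_i$ by Remark
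\ref{rem:lhd}(1). Otherwise $\q_j$ and $\p_i$ are incomparable, and
$\p_j\lhd\p_i$ by Remark \ref{rem:lhd}(2). This contradicts Claim
\ref{cla:chains}.
\end{proof}

\begin{thm}\label{thm:small}
There is a nonzero $s_0\in R$ such that, for every nonzero $s\in s_0R$, the ring
$S=R[1/s]$ has the following properties.
\begin{enumerate}
\item $S$ is not a field, it has no infinite antichain of primes, and each
nonzero prime lies in exactly one maximal ideal.
\item For each maximal ideal $\n$, the integral closure of $S_\n$ in $K$ is a
valuation ring.
\end{enumerate}
\end{thm}

\begin{proof}
Take $t$ as in Claim \ref{cla:t}. Let $\mathcal{P}$ be the set of nonzero primes
of $R$ which do not contain $t$. It is nonempty, and it contains no maximal
ideal. By Remark \ref{rem:lhd}:
\begin{itemize}
\item the members of $\mathcal{P}$ above any given $\p\in\mathcal{P}$ form a
chain;
\item if $\p\subseteq\q$ are in $\mathcal{P}$, then $R_\q/\p R_\q$ is a valuation
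ring.
\end{itemize}
Let $\p_1,\ldots,\p_k$ be an antichain in $\mathcal{P}$ of maximum size. By the
first bullet, a nonzero prime below $\p_i$ is incomparable with every $\p_j$ for
$j\neq i$. So the primes below $\p_i$ form a chain, since otherwise we could
replace $\p_i$ by two of them and enlarge the antichain.

Choose a nonzero $s_0\in t\p_1\cdots\p_k$, and let $s$ and $S$ be as in the
statement. We have $S\neq K$ by \eqref{eq:sat}, and the nonzero primes of $S$
correspond to members of $\mathcal{P}$. This gives (1).

Let $\n$ be a maximal ideal of $S$, and put $\q=\n\cap R$ and $L=S_\n=R_\q$. The
prime $\q$ is comparable with some $\p_i$. It does not contain $\p_i$, as
$s\notin\q$. So $\q\subseteq\p_i$, and the primes of $L$ form a chain. By the
second bullet, $L/\p$ is a valuation ring for every nonzero prime $\p$ of $L$.

Let $a,b\in R$ be nonzero. We must show that $a/b$ or $b/a$ is integral over $L$.
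By \eqref{eq:sat} and the observation following it, there are a nonzero
$c\in\bigcap_m(ab)^mR$ and a nonzero prime $\p$ of $L$ with $c\notin\p$. As
$L/\p$ is a valuation ring, we may assume by symmetry that $a=rb+z$ with $r\in L$
and $z\in\p$. Every prime of $L$ which contains $c$ contains $\p$, because the
primes form a chain. Hence $z^m\in cL\subseteq b^mL$ for some $m\geq1$. So $z/b$
is integral over $L$, and therefore so is $a/b=r+z/b$.
\end{proof}

\subsection{Proof of the main theorem}

Main Theorem \ref{B} will follow from the next statement. The final step, in
which an element is made close to two different roots of unity, is the one used
by Johnson for two valuations in finite dp-rank \cite{J2,J6}.

\begin{thm}\label{thm:local}
Every strongly dependent integral domain is local.
\end{thm}

\begin{proof}
Suppose that $R_0$ is a strongly dependent domain which is not local. Adjoining a
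root of $X^2+X+1$ gives a domain which is integral over $R_0$, hence not local,
and which is interpretable in $R_0$. So we may assume that $R_0$ contains such a
root.

Fix two distinct maximal ideals. By Zorn's lemma, there is a prime $\p$ which is
maximal among the primes contained in both. Let $K$ be the fraction field of
$R_0/\p$, and let $A_1,A_2$ be the localizations of $R_0/\p$ at the two maximal
ideals. By Facts \ref{fac:nip}(3) and \ref{fac:primes}(2), the structure
$(K,A_1,A_2)$ is strongly dependent. Moreover:
\begin{itemize}
\item $A_i$ is a local ring with maximal ideal $\m_i\neq0$, and $K$ is the
fraction field of $A_1\cap A_2$.
\item Every element of $K$ is a product $x_1x_2$ with $x_i\in A_i$. Indeed, these
products form a localization of $R_0/\p$ which, by the choice of $\p$, has no
nonzero prime.
\item $K$ contains a primitive $\ell$th root of unity $\zeta$, for a prime
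$\ell\neq\operatorname{char}K$. Take $\ell=3$ in characteristic $2$, and $\ell=2$
otherwise.
\end{itemize}
These properties are elementary, so we may assume that $(K,A_1,A_2)$ is the
monster model.

Let $\ib=\ell(\m_1\cap\m_2)$. This is a nonzero ideal of $A_1\cap A_2$, so it is
absorbing. Both $U=1+\ib$ and $H=\{u^\ell\mid u\in U\}$ are
$\emptyset$-definable subgroups of $K^\times$.

The group $H$ contains a wide sequence over $\emptyset$. To see this, take an
incompressible tuple $(a_i)_{i<n}$, and take $e\neq0$ with $ea_i\in\ib$ for all
$i$. Each $a_i$ is algebraic over $e$ and $h_i=(1+ea_i)^\ell\in H$. So any $m$ of
the $h_i$ have complexity at least $m-1$. By Remark \ref{rem:cx}, compactness and
Ramsey's theorem yield an indiscernible sequence in $H$ with the same property.

Let $G$ be given by Proposition \ref{prop:mult}. As $H-H\subseteq\ib$, we have
$G\subseteq A_1\cap A_2$. The structure $(K,A_1,A_2,G)$ is strongly dependent,
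and the properties of $G$ that we have listed are elementary. So we may pass to a
monster model of its theory, in which $G$ is definable.

By Proposition \ref{prop:ring}, there is a definable subring $R$ with fraction
field $K$, and $j\neq0$ with $jR\subseteq G$. In particular $R\neq K$. Let
$S=R[1/s]$ be as in Theorem \ref{thm:small}, with $s$ chosen so that
$\zeta\in S$. By \eqref{eq:sat} there is $c\neq0$ with
\[
cS\subseteq G\subseteq A_1\cap A_2.
\]

By Chevalley's theorem, there is a valuation ring $V_i\supseteq A_i$ of $K$ whose
maximal ideal $\m_{V_i}$ contains $\m_i$. Let $O_i$ be the ring generated by
$V_i$ and $S$. Then $cO_i\subseteq V_i\neq K$. So $O_i$ is a nontrivial valuation
ring, and its maximal ideal $\M_i$ is contained in $\m_{V_i}$. The rings $O_1$
and $O_2$ are incomparable, since the larger one would contain $A_1A_2=K$.

Choose a maximal ideal $\n_i$ of $S$ containing $\M_i\cap S$. Then
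$S_{\n_i}\subseteq O_i$. If $\n_1=\n_2$, then $O_1$ and $O_2$ both contain the
integral closure of $S_{\n_1}$. That is a valuation ring, so they would be
comparable. Hence $\n_1\neq\n_2$.

Finitely many nonzero $S$-submodules of $K$ have nonzero intersection, and
$\Jac(S)\neq0$ by Theorem \ref{thm:small}(1). So
\[
\ia=cS\cap\Jac(S)\cap\ell\M_1\cap\ell\M_2
\]
is a nonzero ideal of $S$. If $g\in\ia$, then $1+g$ is a unit of $S$, so both $g$
and $g/(1+g)$ lie in $\ia\subseteq G$. By Proposition \ref{prop:mult}(2),
\[
1+\ia\subseteq H.
\]

By Theorem \ref{thm:small}(1) and Remark \ref{rem:product}, $S/\ia$ is the
product of the rings $S_\n/\ia S_\n$, where $\n$ runs over the maximal ideals of
$S$. Choose $z\in S$ whose image is $1$ in the factor at $\n_1$, and $\zeta$ in
all the other factors. Then
\[
z^\ell\in1+\ia,\qquad z-1\in\ia S_{\n_1}\subseteq\ell\M_1,\qquad
z-\zeta\in\ia S_{\n_2}\subseteq\ell\M_2.
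\]
In particular, $z^\ell=u^\ell$ for some $u\in U$.

The multiplicative groups $U_i=1+\ell\m_{V_i}$ contain $U$, and we have $z\in U_1$
and $z/\zeta\in U_2$. Neither group contains an $\ell$th root of unity
$\eta\neq1$, because $1-\eta$ divides $\ell$ in $\mathbb{Z}[\eta]\subseteq V_i$.
As $z/u$ is an $\ell$th root of unity in $U_1$, we get $z=u$. But then $z$ and
$z/\zeta$ both lie in $U_2$, so $\zeta\in U_2$. This is a contradiction.
\end{proof}

The remaining reduction is a form of Johnson's argument in
\cite[Proposition 3.4]{JDom}.

\begin{proof}[Proof of Main Theorem \ref{B}]
Let $R$ be a strongly dependent commutative ring. For every prime $\p$, the
domain $R/\p$ is interpretable in $R^{\Sh}$, so it is local by Theorem
\ref{thm:local}. By Fact \ref{fac:primes}(1) and Remark \ref{rem:product}, $R$ is
a finite product of local rings.

Let $R'$ be one of the factors, and let $f\in R'[X]$ be monic. The ring
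$R'[X]/(f)$ is interpretable in $R$. By the previous paragraph, it too is a
finite product of local rings. A local ring for which this holds for every monic
$f$ is henselian \cite[Chapter I]{Raynaud}.
\end{proof}

\end{document}
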